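\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}

\title{The impedance boundary condition in the acoustic limit of the Boltzmann equation with incoming data}
\author{Claude}
\date{Autonomous unpublished manuscript}
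\begin{document}
\maketitle

\begin{abstract}
We study renormalized solutions of the hard-sphere Boltzmann equation in a smooth bounded domain, with a prescribed distribution of incoming particles. As the Knudsen number $\e$ tends to zero, fluctuations of size $o(\sqrt\e)$ are shown to converge, globally in time, to the solution of the acoustic system with a boundary condition $p=Z\,u\cdot n+\ell(b)$. The impedance $Z$ and the functional $\ell$ come from a Knudsen layer that is as large as the fluctuation itself. This condition had been derived only formally. If the entropies of the data converge, the limit is strong at every positive time and the limiting entropy production is computed exactly. The data need not be smooth, compatible or in local equilibrium, and the domain need not be convex. The derivation parallels a reduction procedure for relaxation systems with doubly characteristic boundaries. Its validity is proved by a blow-up at the wall that uses only the entropy inequality.
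\end{abstract}

\noindent\textbf{Keywords:} Boltzmann equation; Acoustic limit; Reduced boundary condition; Knudsen layer; Renormalized solution

\noindent\textbf{AMS subject classification:} 35Q20; 76P05; 35L50

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain with outer normal $n$, and let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. A hard-sphere gas with density $MG(t,x,v)$ and Knudsen number $\e$ obeys
\begin{equation}\label{B}
\partial_tG+v\cdot\nabla_xG=\frac1\e\cQ(G),\qquad G|_{t=0}=G^{in}.
\end{equation}
At the wall we prescribe the particles that enter the gas:
\begin{equation}\label{BC}
G=B\qquad\text{for } x\in\dO,\ v\cdot n<0 .
\end{equation}
This is the standard model of a surface that evaporates and absorbs molecules \cite{So}.

Suppose that $G=1+\delta g+o(\delta)$ and $B=1+\delta b+o(\delta)$, with $\delta$ and $\e$ small. Formally
\begin{equation}\label{inf}
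g=\rho+u\cdot v+\tfrac12\theta(|v|^2-3),
\end{equation}
and the coefficients solve the \emph{acoustic system}
\begin{equation}\label{A}
\partial_t\rho+\dv u=0,\qquad \partial_tu+\nabla p=0,\qquad \tfrac32\partial_t\theta+\dv u=0,\qquad p=\rho+\theta .
\end{equation}
System \eqref{A} accepts one scalar boundary condition, whereas \eqref{BC} prescribes a function of $v$. The question is which \emph{reduced boundary condition} survives in the limit.

The case $B\equiv1$ already shows that the answer cannot be guessed. The wall then swallows every particle and emits no perturbation. One might expect it to emit no sound either, which means $p=\sqrt{5/3}\,u\cdot n$. In fact the limit satisfies
\[
p=Z\,u\cdot n\qquad\text{with}\qquad Z\ge\tfrac9{16}\sqrt{2\pi}>\sqrt{5/3},
\]
so part of a normally incident wave is reflected. The constant $Z$ is decided within a few mean free paths of the wall, in the Knudsen layer.

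Bardos, Golse and Levermore \cite{BGL1} started the program of deriving fluid equations from the renormalized solutions of DiPerna and Lions \cite{DL}. For the acoustic limit the situation is as follows.
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Kinetic boundary condition & periodic & Maxwell reflection & incoming data\\ \hline
Acoustic boundary condition & none & $u\cdot n=0$ & $p=Zu\cdot n+\ell(b)$\\ \hline
Obtained from & -- & mass conservation & Knudsen layer\\ \hline
Proved in & \cite{BGL2,GL} & \cite{JLM} & this paper\\ \hline
\end{tabular}
\end{center}
Renormalized solutions of \eqref{B}--\eqref{BC} were constructed by Jiang and Zhang \cite{JZ}, building on Mischler \cite{Mi}. The introduction of \cite{JZ} records $p=Zu\cdot n$ as the outcome of a formal derivation; see also \cite{So}. The limit proved in \cite{JZ} is the Navier--Stokes one, for incoming data so small that no Knudsen layer appears at leading order.

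Our main result, Theorem \ref{main}, establishes the last column of the table. It holds for every family of renormalized solutions with $\delta=o(\sqrt\e)$, for arbitrary $L^2$ limit data and for all time. To our knowledge, it is the first limit theorem for renormalized solutions in which the fluid boundary condition is determined by a leading-order Knudsen layer.

An analogous reduced boundary condition is due to Zhou and Yong \cite{ZY}, who extended the theory of \cite{Y} to linear relaxation systems whose boundary is characteristic both before and after the limit. They send the relaxation rate to infinity in the stable subspace of the Laplace-transformed problem. Then they apply to the boundary condition a matrix that annihilates two kinds of modes: the relaxation layers and the equilibria of zero normal speed. What is left is a well-posed condition for the equilibrium system.

Problem \eqref{B}--\eqref{BC} is doubly characteristic in the same way. The speed $v\cdot n$ passes through zero, and three of the five normal speeds of \eqref{A} vanish. Our functional $\ell$ is the counterpart of their annihilating matrix.

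The justification has to be different from theirs. An error estimate around an asymptotic expansion is not available for renormalized solutions. Moreover, Knudsen layers are singular at grazing velocities, which is a known obstacle in curved domains \cite{WG}. We therefore construct no corrector and take a weak limit in the stretched normal variable instead. In that variable the entropy bounds the squared $L^2$ norm of the fluctuation only by $O(1/\e)$. The main step is to recover an $O(1)$ bound outside a set of vanishing measure (Lemmas \ref{strip} and \ref{layer}).

Several other works are close to ours or supply tools.
\begin{itemize}
\item The linear half-space problem was solved in \cite{BCN,CGS}. Section \ref{s3} is a short version of that theory in the class that we need.
\item Half-space problems are used to compute fluid boundary and coupling conditions for BGK models in \cite{CLL,BDKZ}. Klar and Zhou \cite{KZ} recently justified such conditions for linear discrete-velocity models on one-dimensional networks.
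\item Hilbert expansions for smooth solutions in a half-space with reflecting walls are given in \cite{GHW,JLT}.
\item The use of $\sqrt G$ and the relaxation estimate behind Lemma \ref{relax} follow Golse and Saint-Raymond \cite{GS}. Weak limits of renormalized traces were used in \cite{MS}.
\item Two-scale limits in boundary layers appear in \cite{AC}, and a blow-up at a kinetic--fluid interface appears in \cite{Va}.
\end{itemize}
We do not reach the full formal range $\delta\to0$, which \cite{JLM} leaves open. The theorem of \cite{JLM} for reflecting walls includes the endpoint $\delta=O(\sqrt\e)$, while ours does not. We give no rate of convergence.

Section \ref{s2} fixes the hypotheses. The boundary-layer equation is analyzed in Section \ref{s3}, and the reduced boundary condition is extracted from it in Section \ref{s4}. The limit theorem is stated and proved in Section \ref{s5}.

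\section{Basic assumptions}\label{s2}

\subsection{The collision operator}

Write $\la f\ra=\int fM\,dv$ and $\|f\|^2=\la f^2\ra$. As usual $f_1,f',f_1'$ are the values of $f$ at $v_1$, at $v'=v-((v-v_1)\cdot\omega)\omega$ and at $v_1'=v+v_1-v'$. For $q=q(v,v_1,\omega)$ put
\[
\cS q=\int_{\R^3}\int_{\mathbb S^2}q\,|(v-v_1)\cdot\omega|\,d\omega\,M_1dv_1,\qquad \|q\|_\mu^2=\int q^2d\mu=\la\cS(q^2)\ra .
\]
The measure $\mu$ is invariant under $v\leftrightarrow v_1$ and under $(v,v_1)\leftrightarrow(v',v_1')$. Set
\[
\cQ(G)=\cS(G'G_1'-GG_1),\qquad \Delta f=f'+f_1'-f-f_1,\qquad Lf=-\cS\Delta f,
\]
and $\nu=\cS1$, $\|f\|_\nu^2=\la\nu f^2\ra$.

We use the following classical facts \cite{CIP}. The frequency $\nu$ is comparable to $1+|v|$. The operator $L$ is symmetric, commutes with orthogonal changes of $v$, and equals $\nu-K$ with $K$ bounded on $L^2(M)$. Its kernel $\cN$ consists of the functions \eqref{inf}. Let $\Pi$ be the orthogonal projection onto $\cN$ and $f^\perp=f-\Pi f$. Then, with $c_0>0$,
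\begin{equation}\label{coer}
c_0\|f^\perp\|_\nu^2\le\la fLf\ra=\tfrac14\|\Delta f\|_\mu^2\le4\|f\|_\nu^2,\qquad \|\nu^{-1/2}\cS q\|\le\|q\|_\mu .
\end{equation}

For a unit vector $n$ let $v_n=v\cdot n$ and $V_n=\{|v|\le2,\ |v_n|\ge1\}$. All norms on $\cN$ are equivalent, so \eqref{coer} gives, uniformly in $n$,
\begin{equation}\label{obs}
\|f\|_\nu\le C\Big(\|\Delta f\|_\mu+\int_{V_n}|f|M\,dv\Big),\qquad f\in L^2(\nu M).
\end{equation}

\subsection{Solutions and data}

Let $\Sigma^t=(0,t)\times\dO\times\R^3$ carry the measure $d\lambda=|v_n|M\,dv\,d\sigma\,dt$, and let $\Sigma^t_\pm=\Sigma^t\cap\{\pm v_n>0\}$. With $h(z)=z\log z-z+1$, define
\[
H(G)=\int_\Omega\la h(G)\ra dx,\qquad R(G)=\frac14\int_\Omega\int(G'G_1'-GG_1)\log\frac{G'G_1'}{GG_1}\,d\mu\,dx .
\]

\begin{definition}\label{ren}
A renormalized solution of \eqref{B}--\eqref{BC} is a function $G\ge0$, weakly continuous in time with values in $L^1(Mdvdx)$, with $G(0)=G^{in}$ and with a trace $\gamma G\ge0$ equal to $B$ for $v_n<0$, such that the following hold for all $t>0$.

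(a) If $\beta\in C^1([0,\infty))$ and $\beta'$ has compact support, then $\beta'(G)\cQ(G)$ is integrable on bounded sets. For $\Phi\in C_c^1([0,t]\times\overline\Omega\times\R^3)$,
\begin{multline}\label{green}
\Big[\int_\Omega\la\beta(G)\Phi\ra\Big]_0^t+\int_0^t\!\!\int_\dO\la v_n\beta(\gamma G)\Phi\ra-\int_0^t\!\!\int_\Omega\la\beta(G)(\partial_t+v\cdot\nabla_x)\Phi\ra\\
=\frac1\e\int_0^t\!\!\int_\Omega\la\beta'(G)\cQ(G)\Phi\ra .
\end{multline}

(b) The entropy inequality holds:
\begin{equation}\label{ent}
H(G(t))+\frac1\e\int_0^tR(G)+\int_{\Sigma_+^t}h(\gamma G)\,d\lambda\le H(G^{in})+\int_{\Sigma_-^t}h(B)\,d\lambda .
\end{equation}
\end{definition}

Such a solution exists whenever $MG^{in}$ and $MB$ have finite mass, energy and entropy, locally in time for $B$ \cite[Theorem 2.7]{JZ}. That paper renormalizes $MG$ rather than $G$. This makes no difference, because $v$ is only a parameter for $\partial_t+v\cdot\nabla_x$.

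For a family $G_\e$ and an amplitude $\delta=\delta_\e>0$, the fluctuations are
\[
g_\e=\frac2\delta(\sqrt{G_\e}-1),\qquad g_\e^{in}=\frac2\delta(\sqrt{G^{in}_\e}-1),\qquad b_\e=\frac2\delta(\sqrt{B_\e}-1).
\]

\begin{assumption}\label{as}
As $\e\to0$, $\alpha=\alpha_\e:=(\delta/\sqrt\e)^{1/2}\to0$. For each $T>0$,
\[
H(G_\e^{in})+\int_{\Sigma_-^T}h(B_\e)\,d\lambda\le C_T\delta^2 .
\]
Moreover $g_\e^{in}\wk g^{in}$ in $L^2(Mdvdx)$ and $b_\e\wk b$ in $L^2(\Sigma_-^T)$.
\end{assumption}

For strong convergence we shall also ask that, for each $T$,
\begin{equation}\label{entconv}
\delta^{-2}H(G_\e^{in})\to\frac12\int_\Omega\|g^{in}\|^2,\qquad \delta^{-2}\int_{\Sigma_-^T}h(B_\e)\,d\lambda\to\frac12\int_{\Sigma_-^T}b^2d\lambda .
\end{equation}
Any square-integrable $g^{in}$ and $b$ can be reached in this way: take for $g_\e^{in}$ and $b_\e$ their truncations at height $\delta^{-1/2}$.

\section{The boundary-layer equation}\label{s3}

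Fix a unit vector $n$ and let $y>0$ be the distance from the wall in units of $\e$. We denote by $\cX_n$ the space of all $f\in L^2_{loc}([0,\infty);L^2(\nu M))$ such that
\begin{equation}\label{milne}
v_n\partial_yf=Lf,\qquad \cD(f):=\int_0^\infty\la fLf\ra\,dy<\infty .
\end{equation}
No boundedness in $y$ is required, since none will be known for the blow-up limits.

For $f\in\cX_n$ the function $\partial_y(v_nf^2)=2fLf$ belongs to $L^1_{loc}([0,\infty);L^1(M))$, and $|v_n|\le C\nu$. Hence $f$ is continuous on $[0,\infty)$ with values in $L^2(|v_n|M)$. The restriction of $f(0)$ to $v_n<0$ is called its \emph{incoming value}. The mass and momentum fluxes are
\[
W(f)=\la v_nf(0)\ra,\qquad P(f)=\la v_n^2f(0)\ra .
\]

Next we separate the equilibria of zero normal speed. A function \eqref{inf} can be written as $p+(u\cdot n)v_n+\zeta_0$, where $p=\rho+\theta$ and
\[
\zeta_0\in\cN_0:=\operatorname{span}\{\,v\cdot\tau\ (\tau\perp n),\ |v|^2-5\,\}.
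\]
Parity and $\la v_n^2|v|^2\ra=5$ give
\begin{equation}\label{null}
\la v_n\zeta_0\zeta\ra=0\qquad\text{for }\zeta_0\in\cN_0,\ \zeta\in\cN .
\end{equation}

\begin{lemma}\label{flux}
Let $f\in\cX_n$ and $\zeta=\rho+u\cdot v+\frac12\theta(|v|^2-3)$. Then, for all $y\ge0$,
\begin{align}
\la v_n\zeta f(y)\ra&=(\rho+\theta)W(f)+(u\cdot n)P(f),\label{fl}\\
\tfrac12\la v_nf(0)^2\ra+\cD(f)&=P(f)W(f).\label{en}
\end{align}
Let $\mathsf Rv=v-2v_nn$. For $f,\tilde f\in\cX_n$,
\begin{equation}\label{rec}
\la v_nf(0,v)\tilde f(0,\mathsf Rv)\ra=W(f)P(\tilde f)-P(f)W(\tilde f).
\end{equation}
\end{lemma}

\begin{proof}
Since $\la\zeta Lf\ra=0$, the left side of \eqref{fl} is independent of $y$. By \eqref{coer} there are $y_j\to\infty$ with $\|f^\perp(y_j)\|_\nu+\|\tilde f^\perp(y_j)\|_\nu\to0$. For $\zeta_0\in\cN_0$, \eqref{null} gives
\[
\la v_n\zeta_0f(y_j)\ra=\la v_n\zeta_0f^\perp(y_j)\ra\to0 .
\]
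So this flux vanishes for every $y$, and \eqref{fl} follows.

Let $f_0(y)$ be the $\cN_0$ component of $\Pi f(y)$. We have no bound on it yet, but it drops out of the quadratic flux. Indeed, by \eqref{null} and \eqref{fl},
\[
\la v_nf^2\ra=\la v_n(f-f_0)^2\ra,\qquad f-f_0=P(f)-\la v_n^2f^\perp\ra+W(f)v_n+f^\perp .
\]
Therefore $\la v_nf(y_j)^2\ra\to\la v_n(P(f)+W(f)v_n)^2\ra=2P(f)W(f)$. Integrating $\partial_y\la v_nf^2\ra=2\la fLf\ra$ over $(0,y_j)$ yields \eqref{en}.

The function $f^\sharp(y,v)=\tilde f(y,\mathsf Rv)$ solves $v_n\partial_yf^\sharp=-Lf^\sharp$. By the symmetry of $L$, $\la v_nff^\sharp\ra$ is constant in $y$. The fluxes of $f^\sharp$ against $\cN_0$ vanish as well, so the $\cN_0$ components of both factors may be removed as above. Along $y_j$ the constant is found to be $\la v_n(P(f)+W(f)v_n)(P(\tilde f)-W(\tilde f)v_n)\ra$, which is the right side of \eqref{rec}.
\end{proof}

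Solutions are obtained as limits of the stable solutions of the Laplace-transformed problem. After rescaling $y$, the limit $\xi\to0$ below is the limit of infinite relaxation rate used in \cite{Y,ZY}.

\begin{lemma}\label{exist}
Every $b\in L^2(\{v_n<0\};|v_n|M)$ is the incoming value of some $f\in\cX_n$ with $P(f)W(f)\le0$.
\end{lemma}

\begin{proof}
On $L^2(Mdvdy)$, the operator $-v_n\partial_y+\nu$ with zero incoming value is maximal accretive, by the explicit formula for its resolvent. Subtracting the bounded operator $K$ keeps it accretive, and hence maximal accretive. The function $\one_{v_n<0}\,b\,e^{-\nu y/|v_n|}$ lies in $L^2(\nu Mdvdy)$ and lifts the data. Thus, for $0<\xi\le1$, the equation $v_n\partial_yf_\xi=Lf_\xi+\xi f_\xi$ has an $L^2$ solution with incoming value $b$. Multiplication by $f_\xi$ gives
\begin{equation}\label{xi}
\xi\int_0^\infty\|f_\xi\|^2dy+\cD(f_\xi)+\tfrac12\la v_nf_\xi(0)^2\ra=0 .
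\end{equation}
Consequently the first two terms and $\la|v_n|f_\xi(0)^2\ra$ are bounded independently of $\xi$.

Integrating the equation in $y$ and using \eqref{coer}, we get $\int_{V_n}|f_\xi(y)|M\,dv\le C(1+\sqrt y)$. By \eqref{obs}, $f_\xi$ is bounded in $L^2_{loc}([0,\infty);L^2(\nu M))$. A weak limit $f$ as $\xi\to0$ belongs to $\cX_n$ and has incoming value $b$. Lower semicontinuity in \eqref{xi} gives $\cD(f)+\frac12\la v_nf(0)^2\ra\le0$, and we conclude by \eqref{en}.
\end{proof}

\begin{prop}\label{uniq}
An element of $\cX_n$ is uniquely determined by its incoming value and its mass flux $W$, and both can be prescribed freely. In particular there is exactly one $f_*\in\cX_n$ with zero incoming value and $W(f_*)=1$.
\end{prop}

\begin{proof}
If the incoming value and $W(f)$ vanish, then \eqref{en} forces $f(0)=0$ and $Lf=0$. Hence $f=0$.

The constant solution $\zeta=1+v_n$ has $P(\zeta)W(\zeta)=1$. Lemma \ref{exist} therefore provides a different solution with the same incoming value. The difference is nonzero and has zero incoming value, so its mass flux is nonzero. Normalizing it gives $f_*$. Adding multiples of $f_*$ to the solutions of Lemma \ref{exist} produces any mass flux.
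\end{proof}

\section{Reduced boundary condition}\label{s4}

\subsection{Derivation}

By uniqueness and rotation invariance, $f_*(0,v)=\Psi(v_n,|v|)$ for $v_n>0$, with $\Psi$ independent of $n$. Define
\begin{equation}\label{Zl}
Z=P(f_*),\qquad \ell_n(b)=\int_{v_n<0}b(v)\,\Psi(|v_n|,|v|)\,|v_n|M\,dv .
\end{equation}

\begin{theorem}\label{red}
The functional $\ell_n$ is bounded on $L^2(\{v_n<0\};|v_n|M)$, uniformly in $n$. Every $f\in\cX_n$ with incoming value $b$ satisfies
\begin{equation}\label{rbc}
P(f)=Z\,W(f)+\ell_n(b).
\end{equation}
Moreover $Z\ge\frac9{16}\sqrt{2\pi}>\sqrt{5/3}$.
\end{theorem}

\begin{proof}
Boundedness follows from $f_*(0)\in L^2(|v_n|M)$. Take $\tilde f=f_*$ in \eqref{rec}. The left side equals $-\ell_n(b)$, which gives \eqref{rbc}.

By \eqref{en}, $2Z\ge\la v_nf_*(0)^2\ra$. In $L^2(\{v_n>0\};v_nM)$ the functions $1$ and $|v|^2-4$ are orthogonal, with squared norms $1/\sqrt{2\pi}$ and $8/\sqrt{2\pi}$. By \eqref{fl}, both have scalar product $1$ with $f_*(0)$. Bessel's inequality gives $2Z\ge\sqrt{2\pi}\,(1+\frac18)$.
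\end{proof}

\begin{remark}
By \eqref{rbc}, $\ell_n$ annihilates the incoming values of all solutions with $P=W=0$. These include the zero-speed equilibria $\cN_0$ and the decaying Knudsen layers. Thus $\ell_n$ plays the role of the matrix $B_o$ in \cite{ZY}. The condition $p=Zu\cdot n$ involves no zero-speed mode, and it is strictly dissipative because $Z>0$.
\end{remark}

\begin{remark}
Suppose that the wall emits a Maxwellian, so that $b$ has the form \eqref{inf} with coefficients $\rho_w,u_w,\theta_w$. Applying \eqref{rbc} to the constant solution $b$ gives $\ell_n(b)=\rho_w+\theta_w-Zu_w\cdot n$. The reduced condition becomes
\[
p-(\rho_w+\theta_w)=Z(u-u_w)\cdot n,
\]
which is the pressure relation of weak evaporation and condensation \cite{So}.
\end{remark}

\subsection{The reduced problem}

Write $\ell(b)(t,x)=\ell_{n(x)}(b(t,x,\cdot))$. This function lies in $L^2((0,T)\times\dO)$ for each $T$.

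\begin{definition}\label{weak}
A weakly continuous map $(\rho,u,\theta):[0,\infty)\to L^2(\Omega)$ is a weak solution of \eqref{A} with
\begin{equation}\label{imp}
p=Z\,u\cdot n+\ell(b)\qquad\text{on }\dO
\end{equation}
if $3\theta-2\rho$ is independent of time and the following holds. There is $W\in L^2_{loc}([0,\infty);L^2(\dO))$ such that, with $P=ZW+\ell(b)$,
\begin{multline}\label{wf}
\Big[\int_\Omega\big(\tfrac35p\varphi+u\cdot\psi\big)\Big]_0^t+\int_0^t\!\!\int_\dO(W\varphi+P\psi\cdot n)\\
=\int_0^t\!\!\int_\Omega\big(\tfrac35p\,\partial_t\varphi+u\cdot\partial_t\psi+u\cdot\nabla\varphi+p\dv\psi\big)
\end{multline}
for all $t>0$ and all $\varphi,\psi$ of class $C^1$ on $[0,t]\times\overline\Omega$.
\end{definition}

Thus $W$ and $P$ are the traces of $u\cdot n$ and $p$.

\begin{lemma}\label{acou}
A weak solution is determined by its initial value and by $b$. It is strongly continuous in $L^2(\Omega)$, and the function $g$ given by \eqref{inf} satisfies
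\begin{equation}\label{aen}
\frac12\int_\Omega\|g(t)\|^2+\int_0^t\!\!\int_\dO PW=\frac12\int_\Omega\|g(0)\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|g\|^2=\frac35p^2+|u|^2+\frac1{10}(3\theta-2\rho)^2$, and the last term does not depend on time. Mollify in time, using the values on $(t,t+\eta)$, and mark the result by a superscript $\eta$. By \eqref{wf}, $\nabla p^\eta=-\partial_tu^\eta$ and $\dv u^\eta=-\frac35\partial_tp^\eta$ belong to $L^2(\Omega)$. Also $p^\eta=P^\eta$ on $\dO$, and
\[
\int_\Omega(u^\eta\cdot\nabla\varphi+\varphi\dv u^\eta)=\int_\dO W^\eta\varphi\qquad\text{for }\varphi\in H^1(\Omega).
\]
The choice $\varphi=p^\eta$ gives
\[
\frac{d}{dt}\,\frac12\int_\Omega\big(\tfrac35|p^\eta|^2+|u^\eta|^2\big)=-\int_\dO P^\eta W^\eta .
\]
The same identity holds for the difference of two mollifications. These converge in $L^2((0,T)\times\Omega)$, and their traces converge in $L^2((0,T)\times\dO)$. So they form a Cauchy family in $C([0,T];L^2)$, which proves continuity and \eqref{aen}. For the difference of two solutions $PW=ZW^2\ge0$, and uniqueness follows.
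\end{proof}

\section{Validity}\label{s5}

From now on Assumption \ref{as} holds and $G_\e$ is any family of renormalized solutions. Constants may depend on $T$ and on fixed test functions, but not on $\e$. We often omit the index $\e$ from $G$.

\subsection{Linearization of the collision term}

For a function $G(v)\ge0$ set
\[
s=\sqrt G-1,\qquad r=\sqrt{G'G_1'}-\sqrt{GG_1},\qquad a=\la h(G)\ra,\qquad e=\|r\|_\mu .
\]
Recall the elementary inequalities
\[
s^2\le h(G),\qquad 4(\sqrt z-\sqrt{z'})^2\le(z-z')\log(z/z'),\qquad Gz\le h(G)+\exp z .
\]
Put $q_\e=2r/\delta$. Then $R(G)\ge\int_\Omega e^2=\frac{\delta^2}4\int_\Omega\|q_\e\|_\mu^2$, and \eqref{ent} yields
\begin{equation}\label{bounds}
\sup_{t\le T}\int_\Omega\Big(\|g_\e\|^2+\frac a{\delta^2}\Big)+\frac1\e\int_0^T\!\!\int_\Omega\|q_\e\|_\mu^2+\int_{\Sigma^T}|\gamma g_\e|^2d\lambda\le C .
\end{equation}

\begin{lemma}\label{relax}
If $a$ and $e$ are finite, then $s\in L^2(\nu M)$ and
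\begin{gather}
\|\Delta s-r\|_\mu\le C\|s\|\,\|s\|_\nu,\label{r1}\\
\|s^\perp\|_\nu\le C(a+e),\qquad \|s\|_\nu^2\le C(a+e^2),\label{r2}\\
\la(1+|v|)^5\min(s^2,1)\ra\le C(a+e).\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
Since $s^2\le1+G$, the third elementary inequality gives $\|s\|_\nu^2\le C(1+a)$. The identity $r=\Delta s+s's_1'-ss_1$ and the bound $|v-v_1|\le|v|+|v_1|$ give \eqref{r1}. Combining it with \eqref{coer} and $\|\Pi s\|_\nu\le C\sqrt a$, we obtain
\[
\|s^\perp\|_\nu\le Ce+C\sqrt a\,\big(\sqrt a+\|s^\perp\|_\nu\big).
\]
If $a$ is below a small constant $a_0$, the last term is absorbed and \eqref{r2} follows. If $a\ge a_0$, then \eqref{r2} follows from $\|s\|_\nu^2\le C(1+a)$. Finally, $\min(s^2,1)\le2|\Pi s|^2+2|s^\perp|$. The Cauchy--Schwarz inequality and \eqref{r2} then give \eqref{r3}.
\end{proof}

Fix a smooth function $\Gamma$ on $[0,\infty)$ such that $\Gamma(z)=z-1$ for $z\le2$ and $\Gamma'$ has compact support. Define
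\[
\hat g_\e=\frac{\Gamma(G)}\delta,\qquad N_\e=\frac1\delta\Gamma'(G)\cQ(G)-\cS q_\e .
\]
In the interior and for the traces,
\begin{equation}\label{hat}
|\hat g_\e|\le C|g_\e|,\qquad |\hat g_\e-g_\e|\le C\delta g_\e^2 .
\end{equation}
So $\hat g_\e$ obeys the $L^2$ bounds in \eqref{bounds} and has the same weak limits as $g_\e$. For $\Lambda\in C^1(\R)$, formula \eqref{green} with $\beta=\Lambda(\Gamma/\delta)$ reads
\begin{multline}\label{G}
\Big[\int_\Omega\la\Lambda(\hat g_\e)\Phi\ra\Big]_0^t+\int_0^t\!\!\int_\dO\la v_n\Lambda(\gamma\hat g_\e)\Phi\ra-\int_0^t\!\!\int_\Omega\la\Lambda(\hat g_\e)(\partial_t+v\cdot\nabla_x)\Phi\ra\\
=\frac1\e\int_0^t\!\!\int_\Omega\la\Lambda'(\hat g_\e)(\cS q_\e+N_\e)\Phi\ra .
\end{multline}
The next bound shows that $N_\e$ is negligible even if all of it sits in a layer of width $\e$.

\begin{lemma}\label{N}
We have
$\displaystyle\int_0^T\!\!\int_\Omega\la\one_{|v|\le2\e^{-1/8}}(1+|v|^2)|N_\e|\ra\le C\e\alpha$.
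\end{lemma}

\begin{proof}
From $G'G_1'-GG_1=r^2+2r\sqrt{GG_1}$ we get
\[
\delta N_\e=\Gamma'(G)\,\cS(r^2)+2\cS\Big(r\big(\sqrt G\,\Gamma'(G)\sqrt{G_1}-1\big)\Big).
\]
The inner bracket is bounded by $C|s_1|+C\min(|s|,1)$. By the Cauchy--Schwarz inequality in $L^2(\mu)$ and \eqref{r2}--\eqref{r3},
\[
\delta\la\one_{|v|\le2\e^{-1/8}}(1+|v|^2)|N_\e|\ra\le C\e^{-1/4}e^2+Ce\,(a+e+e^2)^{1/2}.
\]
By \eqref{bounds}, the integrals of $a$, $e$ and $e^2$ over $(0,T)\times\Omega$ are at most $C\delta^2$, $C\delta\sqrt\e$ and $C\delta^2\e$. The quantity in the lemma is therefore at most
\[
C\e^{3/4}\delta+C\sqrt\e\,(\delta^2+\delta\sqrt\e)^{1/2}.
\]
Since $\delta=\alpha^2\sqrt\e$, this is $O(\e\alpha)$.
\end{proof}

\subsection{Convergence}

Let $d$ be the distance to $\dO$. For a function $F(t,x)$, possibly depending on velocities too, define its blow-up
\[
F^\flat(t,x,y)=F(t,x-\e y\,n(x))\qquad\text{on }\cO=\cO_{T,Y}=(0,T)\times\dO\times(0,Y).
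\]
For fixed $Y$ and small $\e$,
\begin{equation}\label{jac}
\frac1\e\int_0^T\!\!\int_{d<\e Y}F\,dx\,dt=\int_\cO F^\flat J_\e\,dy\,d\sigma\,dt,\qquad J_\e\to1\text{ uniformly.}
\end{equation}
The following three lemmas describe the interior, the layer and the entropy production. Each applies to a subsequence of any given sequence $\e\to0$. We take the same subsequence in all three, and $T,Y$ are arbitrary.

\begin{lemma}\label{inter}
We have $g_\e^\perp\to0$ in $L^1((0,T)\times\Omega;L^2(M))$, $\gamma g_\e\wk g^\partial$ in $L^2(\Sigma^T)$, and $\Pi g_\e(t)\wk g(t)$ in $L^2(Mdvdx)$ for every $t\ge0$. The limit $g$ is weakly continuous in time, and $g(0)=\Pi g^{in}$. For $\zeta\in\cN$ and $\varphi\in C^1([0,t]\times\overline\Omega)$,
\begin{equation}\label{cons}
\Big[\int_\Omega\la\zeta g\ra\varphi\Big]_0^t+\int_0^t\!\!\int_\dO\la v_n\zeta g^\partial\ra\varphi=\int_0^t\!\!\int_\Omega\la\zeta g\,(\partial_t+v\cdot\nabla_x)\varphi\ra .
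\end{equation}
\end{lemma}

\begin{lemma}\label{layer}
There is $f\in L^2(\cO;L^2(\nu M))$ such that $q_\e^\flat\wk\Delta f$ in $L^2(\cO;L^2(\mu))$. For almost every $(t,x)$, the function $f(t,x,\cdot,\cdot)$ belongs to $\cX_{n(x)}$ and $f|_{y=0}=g^\partial$.
\end{lemma}

\begin{lemma}\label{diss}
For every $t>0$,
\[
\liminf\frac1{\e\delta^2}\int_0^tR(G_\e)\ge\frac12\int_\Omega\|(g^{in})^\perp\|^2+\int_0^t\!\!\int_\dO\cD(f).
\]
\end{lemma}

They lead to the main result.

\begin{theorem}\label{main}
Let Assumption \ref{as} hold, and let $G_\e$ be any renormalized solutions of \eqref{B}--\eqref{BC}. Then \eqref{A}, \eqref{imp} has a unique weak solution whose function \eqref{inf} satisfies $g(0)=\Pi g^{in}$. Let $f(t,x,\cdot,\cdot)\in\cX_{n(x)}$ be the layer with incoming value $b(t,x,\cdot)$ and mass flux $u\cdot n$. As $\e\to0$, the following hold.

(i) For every $t\ge0$, $\Pi g_\e(t)\wk g(t)$ in $L^2(Mdvdx)$. For every $T$, $g_\e^\perp\to0$ in $L^1((0,T)\times\Omega;L^2(M))$ and $\gamma g_\e\wk f|_{y=0}$ in $L^2(\Sigma^T)$.

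(ii) Suppose also \eqref{entconv}. Then for every $t>0$, $g_\e(t)\to g(t)$ strongly in $L^2(Mdvdx)$ and $\gamma g_\e\to f|_{y=0}$ strongly in $L^2(\Sigma^t)$. Moreover
\begin{gather*}
\frac{H(G_\e(t))}{\delta^2}\to\frac12\int_\Omega\|g(t)\|^2,\\
\frac1{\e\delta^2}\int_0^tR(G_\e)\to\frac12\int_\Omega\|(g^{in})^\perp\|^2+\int_0^t\!\!\int_\dO\cD(f).
\end{gather*}
\end{theorem}

\begin{proof}
(i) Take a subsequence as in the lemmas, and set $W=W(f)$, $P=P(f)$ for the function $f$ of Lemma \ref{layer}. Both are moments of $g^\partial$, so they lie in $L^2((0,T)\times\dO)$. The incoming value of $f$ is $b$, and Theorem \ref{red} gives $P=ZW+\ell(b)$.

Now evaluate the boundary term of \eqref{cons} by \eqref{fl}. The choices $\zeta=|v|^2/5$ and $\zeta=v_i$ give \eqref{wf}. The choice $\zeta=|v|^2-5$ gives $\partial_t(3\theta-2\rho)=0$. Thus $g$ is a weak solution. By Lemma \ref{acou} and Proposition \ref{uniq}, $g$ and $f$ do not depend on the subsequence, so the whole family converges.

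(ii) We first recall a standard fact. On a finite measure space, suppose that $z_\e=2(\sqrt{F_\e}-1)/\delta\wk z$ in $L^2$. Then
\begin{equation}\label{lsc}
\liminf\delta^{-2}\int h(F_\e)\ge\frac12\int z^2,
\end{equation}
and $z_\e\to z$ strongly if $\limsup\delta^{-2}\int h(F_\e)\le\frac12\int z^2$. To see this, let $A=\{|z_\e|\le\delta^{-1/2}\}$. Its complement has vanishing measure, so $\one_Az_\e\wk z$. Both claims then follow from
\[
\delta^{-2}h(F_\e)\ge\big(\tfrac12-o(1)\big)\one_Az_\e^2+\tfrac14\one_{A^c}z_\e^2 .
\]

Fix $t>0$ and divide \eqref{ent} by $\delta^2$. Every weak limit point of $g_\e(t)$ has projection $g(t)$. By \eqref{lsc} and Lemma \ref{diss}, the lower limits of the three terms on the left are at least
\[
\frac12\int_\Omega\|g(t)\|^2,\qquad \frac12\int_\Omega\|(g^{in})^\perp\|^2+\int_0^t\!\!\int_\dO\cD(f),\qquad \frac12\int_{\Sigma_+^t}|g^\partial|^2d\lambda .
\]
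By \eqref{en} and then \eqref{aen}, the sum of these three numbers is
\[
\frac12\int_\Omega\big(\|g(t)\|^2+\|(g^{in})^\perp\|^2\big)+\int_0^t\!\!\int_\dO PW+\frac12\int_{\Sigma_-^t}b^2d\lambda=\frac12\int_\Omega\|g^{in}\|^2+\frac12\int_{\Sigma_-^t}b^2d\lambda .
\]
This is the limit of the right side, by \eqref{entconv}. Hence each of the three terms converges to its lower bound. By \eqref{lsc}, a weak limit point of $g_\e(t)$ can then have no component orthogonal to $\cN$. So $g_\e(t)\wk g(t)$, and the fact recalled above gives strong convergence of $g_\e(t)$ and of the traces.
\end{proof}

\begin{remark}
The more common fluctuation $(G_\e-1)/\delta$ differs from $g_\e$ by $s^2/\delta$. Use $s^2\le h(G)$ for $|v|^2\le16|\log\delta|$, and $(1+|v|^2)s^2\le C(h(G)+\exp(|v|^2/4))$ elsewhere. This shows that the difference is $O(\delta|\log\delta|)$ in $L^1((1+|v|^2)Mdvdx)$, uniformly on $[0,T]$. So the theorem also gives convergence of the fluctuations of mass, momentum and energy.
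\end{remark}

\begin{remark}
Let $B_\e\equiv1$ and assume \eqref{entconv}. Then
\[
\delta^{-2}H(G_\e(t))\to\frac12\int_\Omega\|\Pi g^{in}\|^2-Z\int_0^t\!\!\int_\dO(u\cdot n)^2\qquad(t>0).
\]
The limit equations are inviscid, yet relative entropy is lost at a finite rate. This loss is shared between the escaping particles and the collisions in the Knudsen layer.
\end{remark}

\subsection{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma \ref{inter}]
By \eqref{bounds} we may assume that $g_\e\wk g$ weakly-$*$ in $L^\infty(0,T;L^2)$ and that $\gamma g_\e\wk g^\partial$. By \eqref{r2},
\[
\int_0^T\!\!\int_\Omega\|g_\e^\perp\|\le C(\delta+\sqrt\e).
\]
In particular $g=\Pi g$.

Let $\kappa_\e(v)=\kappa(\e^{1/8}v)$, where $\kappa$ is smooth, equals $1$ for $|v|\le1$ and vanishes for $|v|\ge2$. Use \eqref{G} with $\Lambda(z)=z$ and $\Phi=\varphi\zeta\kappa_\e$. The function $q_\e$ is even under $v\leftrightarrow v_1$ and odd under $(v,v_1)\leftrightarrow(v',v_1')$. Hence $\la\zeta\cS q_\e\ra=-\frac14\int q_\e\Delta\zeta\,d\mu=0$, and
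\[
|\la\zeta\kappa_\e\cS q_\e\ra|\le\|\zeta(1-\kappa_\e)\|_\nu\|q_\e\|_\mu\le C\e\|q_\e\|_\mu .
\]
Together with Lemma \ref{N}, this shows that the right side of \eqref{G} tends to zero.

On the left side, the initial term, the boundary term and the space-time integral converge. Hence so does the term at time $t$, for every $t$. Taking $\varphi$ independent of time and using \eqref{bounds}, we see that $\Pi g_\e(t)$ converges weakly for every $t$ and that the limit is weakly continuous. By dominated convergence it equals $g(t)$ for almost every $t$. This proves \eqref{cons}.
\end{proof}

For Lemma \ref{layer} we need a bound in the layer that gains a factor $\e$ over \eqref{bounds}. It comes from the trace and the transport operator. Put $k=k_\e=(\sqrt\e+\alpha)^{-1}$, so that $k\to\infty$.

\begin{lemma}\label{strip}
For all $T,Y,A>0$ and small $\e$,
\[
\int_\cO\big\la\one_{|v|\le A}\,v_n^2\min\big(|\hat g_\e^\flat|^2,k|\hat g_\e^\flat|\big)\big\ra\le C_{T,Y,A}.
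\]
\end{lemma}

\begin{proof}
Let $\Lambda(z)=k^2(\sqrt{1+z^2/k^2}-1)$. Then
\[
\tfrac13\min(z^2,k|z|)\le\Lambda(z)\le\min(z^2,k|z|),\qquad |\Lambda'|\le k,\qquad (\Lambda')^2\le2\Lambda .
\]
Take $\chi\in C_c^\infty(\R^3)$ with $\chi\ge\one_{|v|\le A}$. Let $m(y)=(2Y-y)_+^2$, so that $m'\le0$ and $m^2\le C|m'|$. Put $c=v\cdot\nabla d$. Near the wall this is a smooth function, and $c^\flat=-v_n$.

We use \eqref{G} on $[0,T]$ with $\Phi=\chi\,c\,m(d/\e)$. Since
\[
v\cdot\nabla_x\Phi=\e^{-1}\chi c^2m'(d/\e)+\chi\,m(d/\e)\,v\cdot\nabla_xc,
\]
the left side contains the finite nonnegative term
\[
I=\frac1\e\int_0^T\!\!\int_\Omega\la\chi c^2|m'(d/\e)|\Lambda(\hat g_\e)\ra .
\]
We estimate all the other terms.
\begin{itemize}
\item The terms at times $0$ and $T$ and the term with $v\cdot\nabla_xc$ are at most $Ck\sup_t\int_{d<2\e Y}\la|\hat g_\e|\ra\le Ck\sqrt\e$.
\item The boundary term is at most $C\int_{\Sigma^T}|\gamma\hat g_\e|^2d\lambda\le C$.
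\item The term with $N_\e$ is at most $Ck\alpha$, by Lemma \ref{N}.
\item By $(\Lambda')^2\le2\Lambda$, $m^2\le C|m'|$ and \eqref{coer}, the term with $\cS q_\e$ is at most
\[
CI^{1/2}\Big(\frac1\e\int_0^T\!\!\int_\Omega\la\chi|\cS q_\e|^2\ra\Big)^{1/2}\le CI^{1/2}.
\]
\end{itemize}
Thus $I\le C+CI^{1/2}$, and $I\le C$. Since $|m'|\ge2Y$ on $(0,Y)$, the claim follows from \eqref{jac}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
\emph{Step 1: a good set.} By \eqref{bounds} and \eqref{jac}, for small $\e$,
\begin{equation}\label{lb}
\int_\cO\|q_\e^\flat\|_\mu^2\le C_T,\qquad \int_\cO a^\flat\le C_T\frac{\delta^2}\e=C_T\alpha^4,
\end{equation}
with $C_T$ independent of $Y$. Split $\hat g_\e^\flat=f_\e^{1}+f_\e^{2}$, where $f_\e^{1}=\hat g_\e^\flat\one_{|\hat g_\e^\flat|\le k}$. Consider the non-grazing sets
\[
\cO^A=\{(t,x,y,v):\ (t,x,y)\in\cO,\ |v|\le A,\ |v_n|\ge1/A\}.
\]
By Lemma \ref{strip}, $f_\e^1$ is bounded in $L^2(\cO^A)$, and $f_\e^2=O(1/k)$ in $L^1(\cO^A)$. Define
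\[
E_\e=\Big\{(t,x,y):\ a^\flat\le\alpha^2,\ \int_{V_{n(x)}}|f_\e^2|M\,dv\le1\Big\}.
\]
Chebyshev's inequality gives $|\cO\setminus E_\e|\le C(\alpha^2+1/k)\to0$.

\emph{Step 2: compactness.} On $E_\e$ we have $\|s^\flat\|\le\alpha$. So \eqref{r1} and \eqref{hat} imply
\begin{equation}\label{small}
\|\Delta g_\e^\flat-q_\e^\flat\|_\mu+\la|\hat g_\e^\flat-g_\e^\flat|\ra\le C\alpha\|g_\e^\flat\|_\nu\qquad\text{on }E_\e .
\end{equation}
Inserting this into \eqref{obs}, we find
\[
\|g_\e^\flat\|_\nu\le C\Big(\|q_\e^\flat\|_\mu+\int_{V_{n(x)}}|f_\e^1|M\,dv+1+\alpha\|g_\e^\flat\|_\nu\Big)\qquad\text{on }E_\e .
\]
The last term is finite by Lemma \ref{relax}, and it can be absorbed. Hence $\one_{E_\e}g_\e^\flat$ is bounded in $L^2(\cO;L^2(\nu M))$.

By a diagonal extraction, $\one_{E_\e}g_\e^\flat\wk f$ in this space and $q_\e^\flat\wk Q$ in $L^2(\cO;L^2(\mu))$, for all $T$ and $Y$. Since $|\cO\setminus E_\e|\to0$, also $\one_{E_\e}q_\e^\flat\wk Q$. Then \eqref{small} gives $Q=\Delta f$. As the first bound in \eqref{lb} is uniform in $Y$, we have $\cD(f)<\infty$ for almost every $(t,x)$. Finally,
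\[
\hat g_\e^\flat-\one_{E_\e}g_\e^\flat=\one_{E_\e}(\hat g_\e^\flat-g_\e^\flat)+\one_{E_\e^c}f_\e^1+\one_{E_\e^c}f_\e^2\to0\qquad\text{in }L^1(\cO^A).
\]
Therefore $\hat g_\e^\flat\wk f$ weakly in $L^1(\cO^A)$ for every $A$.

\emph{Step 3: the equation.} Let $\phi\in C_c^1((0,T)\times\dO\times[0,Y)\times\R^3)$ vanish near $\{v_n=0\}$. Define $\Phi$ by $\Phi^\flat=\phi$, and set $\Phi=0$ for $d\ge\e Y$. The nearest-point projection onto $\dO$ is smooth near the wall, so
\[
\big((\partial_t+v\cdot\nabla_x)\Phi\big)^\flat=-\e^{-1}v_n\partial_y\phi+O(1).
\]
Use \eqref{G} with $\Lambda(z)=z$. The $O(1)$ term is supported in $\{d<\e Y\}$ and contributes $O(\sqrt\e)$. The term with $N_\e$ contributes $O(\alpha)$. By \eqref{jac} and Step 2, the limit is
\[
\int_0^T\!\!\int_\dO\la v_ng^\partial\phi|_{y=0}\ra+\int_\cO\la v_nf\partial_y\phi\ra=\int_\cO\la\phi\,\cS\Delta f\ra=-\int_\cO\la\phi Lf\ra .
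\]
The set $\{v_n=0\}$ has measure zero. Hence, for almost every $(t,x,v)$, $f$ is absolutely continuous in $y$, with $v_n\partial_yf=Lf$ and $f|_{y=0}=g^\partial$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diss}]
We first blow up in time. Set $F^\natural(\tau,x)=F(\e\tau,x)$ on $(0,Y)\times\Omega$. By \eqref{bounds} and \eqref{r2}, $q_\e^\natural$ is bounded in $L^2$ with values in $L^2(\mu)$, and $g_\e^\natural$ is bounded in $L^2$ with values in $L^2(\nu M)$. Let $f^0$ be a weak limit of $g_\e^\natural$, for all $Y$. By \eqref{r1},
\[
\|\Delta g_\e^\natural-q_\e^\natural\|_\mu\le C\delta\|g_\e^\natural\|_\nu^2\to0\qquad\text{in }L^1 .
\]
So $q_\e^\natural\wk\Delta f^0$.

Use \eqref{G} with $\Lambda(z)=z$ and $\Phi=\phi(t/\e,x,v)$, where $\phi\in C_c^1([0,Y)\times\Omega\times\R^3)$. The term with $v\cdot\nabla_x\phi$ is $O(\e)$, and the term with $N_\e$ is $O(\alpha)$. In the limit,
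\[
\partial_\tau f^0+Lf^0=0,\qquad f^0|_{\tau=0}=g^{in}.
\]
Thus $\Pi f^0$ is constant in $\tau$, while $(f^0)^\perp$ decays exponentially by \eqref{coer}. The energy identity gives
\[
\frac14\int_0^\infty\!\!\int_\Omega\|\Delta f^0\|_\mu^2=\frac12\int_\Omega\|(g^{in})^\perp\|^2 .
\]

Now fix $0<t_0<t$. For small $\e$, the regions $(0,\e Y)\times\Omega$ and $(t_0,t)\times\{d<\e Y\}$ are disjoint. We keep only their contributions in
\[
\frac1{\e\delta^2}\int_0^tR(G_\e)\ge\frac1{4\e}\int_0^t\!\!\int_\Omega\|q_\e\|_\mu^2 .
\]
By \eqref{jac} and weak lower semicontinuity, the lower limit is at least
\[
\frac14\int_0^Y\!\!\int_\Omega\|\Delta f^0\|_\mu^2+\frac14\int_{t_0}^t\int_\dO\int_0^Y\|\Delta f\|_\mu^2 .
\]
Let $Y\to\infty$ and $t_0\to0$.
\end{proof}

\end{document}
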